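# $t$-CHANNEL BFKL KERNELS TO ALL ORDERS AND THE THREE-LOOP SPECTRUM AT EVEN CONFORMAL SPIN

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $O(g^4)$ kernel that Corianò and White obtained from $t$-channel unitarity is the four-particle member of an infinite sequence. We diagonalize every member and show that the spectrum exponentiates, with holomorphic factorization at each order. The first two exponents are the BFKL kernel and the kernel ${\cal K}_2$, whose conjectured conformally invariant form we construct. The five-particle kernel supplies the nested sums in the exact two-loop eigenvalue of ${\cal N}=4$ gauge theory. We then continue the planar three-loop eigenvalue from odd to complex conformal spin. Assuming analyticity in the spin, this gives a closed formula at every even spin. At spin zero the formula reproduces the known collinear poles.

---

The BFKL equation [1] governs the growth of cross-sections at small $x$, each eigenvalue $\omega=j-1$ of its kernel giving a power $x^{-\omega}$. In impact parameter space a conformally invariant kernel has the eigenfunctions [2]

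$$
\phi_{\nu,n}=\Big[\frac{\rho_{12}}{\rho_{10}\rho_{20}}\Big]^h,\qquad [z]^h\equiv z^h\bar z^{\tilde h},\qquad h=\frac{1+n}{2}+i\nu,\qquad \tilde h=h-n .\tag{1}
$$

We take $n\ge0$ and write $h^*=1-\tilde h=n+1-h$. In planar ${\cal N}=4$ gauge theory, with $g^2=\alpha_sN_c/4\pi$,

$$
\omega=4g^2\,[\chi+g^2\chi_1+g^4\chi_2+\dots],\qquad \chi=2\psi(1)-\psi(h)-\psi(h^*).\tag{2}
$$

Corianò and White [3] constructed an $O(g^4)$ kernel from four-particle nonsense states in the $t$-channel. In the forward direction it is a combination of the squared BFKL kernel and a new kernel ${\cal K}_2$, with eigenvalues

$$
\Lambda(\nu,n)=-\frac{1+(-1)^n}{8\pi}\,[\beta'(h)+\beta'(h^*)],\qquad \beta(h)=\sum_{j\ge0}\frac{(-1)^j}{h+j}.\tag{3}
$$

They showed that (3) factorizes holomorphically and conjectured that ${\cal K}_2$ has a conformally invariant extension. A momentum space candidate was proposed in [4]. With Wüsthoff [5] they found that the complete four-particle kernel is proportional to $L^4$, where

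$$
L=\ln|y|^2,\qquad y=\frac{\rho_{11'}\rho_{22'}}{\rho_{12'}\rho_{21'}} .\tag{4}
$$

They left open the spectra of the higher powers $L^m$ and the impact parameter form of ${\cal K}_2$.

The exact two-loop kernel has since been calculated [6,7]. At three loops in the planar ${\cal N}=4$ theory, the spin-zero eigenvalue [8], the kernel [9] and the intercepts [10] are known. The kernel can be projected on one spin at a time. Prygarin and Madjuogang Sandeu recently obtained a closed formula for all odd $n$ [11]. We know of no such formula for even $n$, which is the Pomeron sector.

Our results are the following.

- The conformally invariant ${\cal K}_2$ is the rational kernel (7).
- The spectrum of the $m$-particle kernel is given by (12) for every $m$. Holomorphic factorization extends to all orders in the form (24).
- The exact $\chi_1$ is expressed through the five-particle kernel in (26).
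- The three-loop eigenvalue at every even spin is given by (34).

The first three results are unconditional. The fourth assumes analyticity in $n$, in a form that we state below.

We begin with the kernels. Let $F(k_1,k_2)$ be a two-reggeon wave function that vanishes when either argument vanishes. In the transverse momentum diagrams of [3,5], each particle of the nonsense state is attached to one of the two reggeons by a point-like vertex. The most general symmetric coupling of this kind to $m$ particles is

$$
V_m=\sum_{S\subset\{1,\dots,m\}}c_{|S|}\,F(p_S,p_{S^c}),\qquad p_S=\sum_{i\in S}p_i .\tag{5}
$$

The Ward identity requires $V_m=0$ at $p_m=0$ for every $F$. This gives $c_s+c_{s+1}=0$ for $1\le s\le m-2$. Up to normalization, $V_m$ is therefore the integral of the Fourier transform of $F$ against $\prod_i(e^{ip_i\cdot\rho_1}-e^{ip_i\cdot\rho_2})$. For $m=4$ this is the vertex of [12], which was used in [5].

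We sew two such vertices with the phase space $\frac1{m!}\prod_i d^2p_i/(\pi p_i^2)$. Each integral is infra-red finite and equals $-L$. As anticipated in [5], the $m$-particle kernel is then

$$
K_mf(\rho_1,\rho_2)=\frac1{2\pi^2}\int d^2\rho_{1'}d^2\rho_{2'}\,\frac{(-L)^m}{m!}\,|\partial_{1'}\partial_{2'}|^2f(\rho_{1'},\rho_{2'}),\qquad m\ge2 .\tag{6}
$$

We denote its eigenvalues by ${\cal E}_m(\nu,n)$.

The component ${\cal K}_2$ of $K_4$ can be treated by elementary means. *The conformally invariant kernel with spectrum (3) is*

$$
{\cal K}_2(\rho_1,\rho_2;\rho_{1'},\rho_{2'})=\frac1{8\pi^3}\,\frac{|\rho_{12}|^2}{|\rho_{1'2'}|^2}\;{\rm Re}\,\frac1{\rho_{11'}\,\rho_{22'}\,\bar\rho_{12'}\,\bar\rho_{21'}} ,\tag{7}
$$

*acting with the measure $d^2\rho_{1'}d^2\rho_{2'}$.*

Invariance holds because (7) equals $|1-y|^2\,{\rm Re}(1/y)/(8\pi^3|\rho_{1'2'}|^4)$. We may therefore compute the eigenvalue with $\rho_0=\infty$. Put $r=\rho_{12}$, $r'=\rho_{1'2'}$, $u=(r-r')/2$ and $v=(r+r')/2$, and let $c$ be the separation of the two midpoints. Partial fractions give

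$$
{\rm Re}\int\frac{d^2c}{(c^2-u^2)(\bar c^2-\bar v^2)}={\rm Re}\,\frac{\pi}{2u\bar v}\ln\frac{|u+v|^2}{|u-v|^2}=\frac{2\pi\,(|r|^2-|r'|^2)}{|r+r'|^2|r-r'|^2}\ln\frac{|r|^2}{|r'|^2}.\tag{8}
$$

This has the functional form of the forward kernel of [3]. Now set $r=1$ and $r'=\sqrt x\,e^{i\theta}$. For $x<1$ we have $|1-r'^2|^{-2}=(1-x^2)^{-1}\sum_jx^{|j|}e^{2ij\theta}$. Odd $n$ gives zero, while for even $n$ this region contributes

$$
-\frac1{4\pi}\int_0^1dx\,\frac{x^{h-1}\ln x}{1+x}=-\frac{\beta'(h)}{4\pi}.
$$

The region $x>1$ gives the same expression with $h\to h^*$, and (3) follows. An invariant operator is determined by its eigenvalues on (1), so the extension is unique.

To describe the spectrum of (6) we need the Legendre function

$$
\kappa_h(y)=2Q_{h-1}\Big(\frac{1+y}{1-y}\Big),\qquad (y\partial_y)^2\kappa_h=\frac{h(h-1)\,y}{(1-y)^2}\,\kappa_h .\tag{9}
$$

It is $(1-y)^h$ times a function regular at $y=1$, and it has the standard properties

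$$
\begin{aligned}
&\kappa_h(y)=-\ln y+2\psi(1)-2\psi(h)+O(y\ln y),\\
&\kappa_h(y)-\kappa_{1-h}(y)=2\pi\cot\pi h\;P_{h-1}\Big(\frac{1+y}{1-y}\Big),\\
&\kappa_h(y\pm i0)=e^{\mp i\pi h}\kappa_h(1/y)\qquad(y>1).
\end{aligned}\tag{10}
$$

Define

$$
G(a,h)=a^2\int_0^1dy\,y^{a-1}\kappa_h(y)=h(h-1)\int_0^1\frac{dy\;y^a\,\kappa_h(y)}{(1-y)^2}.\tag{11}
$$

The two forms agree by (9) when ${\rm Re}\,a>0$ and ${\rm Re}\,h>1$. Elsewhere they are defined by continuation. By (10), $G$ is holomorphic for ${\rm Re}\,a>-1$ and ${\rm Re}\,h>0$, and $G(0,h)=1$.

*For all real $\nu$, all $n\ge0$ and $|a|<1$,*

$$
\sum_{m\ge2}(-a)^m{\cal E}_m=\frac{a^2}{2}\,[T(a)+(-1)^nT(-a)],\qquad T(a)=\Big(\frac{\sin\pi a}{\pi a}\Big)^2G(a,h)\,G(a,h^*).\tag{12}
$$

Thus, if $T=\sum_kT_ka^k$, then ${\cal E}_m=(-1)^mT_{m-2}$ when $m+n$ is even, and ${\cal E}_m=0$ otherwise.

The generating function $|y|^{2a}$ was suggested in [5]. It is also, in effect, the kernel of the Baxter operator for two reggeons, whose eigenvalues are known to be sums of two factorized terms [13]. The particular factorization (12) is the one that exposes $\chi$ and ${\cal K}_2$. It is suggested by the Lorentzian inversion formula [14], which applies at sufficiently large spin. We derive it directly, in three steps, so as to include $n=0$ and $1$. We assume $\nu\ne0$, since $\nu=0$ follows by continuity.

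First we reduce the eigenvalue to an integral over $y$. We use $|\partial_1\partial_2|^2\phi_{\nu,n}=|h(h-1)|^2|\rho_{12}|^{-4}\phi_{\nu,n}$ and choose $(\rho_1,\rho_2,\rho_0)=(0,\infty,1)$. With $\rho_{1'}=y\xi$ and $\rho_{2'}=\xi$,

$$
{\cal E}_m=\frac{|h(h-1)|^2}{2\pi^2}\int\frac{d^2y}{|1-y|^4}\frac{(-L)^m}{m!}\,\Omega(y),\qquad \Omega=\int\frac{d^2\xi}{|\xi|^2}\Big[\frac{\xi(y-1)}{(1-y\xi)(1-\xi)}\Big]^h .\tag{13}
$$

The function $\Omega$ is the usual conformal partial wave [15],

$$
\Omega=\tfrac12\tan\pi h\,\big[\kappa_h(y)\kappa_{\tilde h}(\bar y)-\kappa_{1-h}(y)\kappa_{h^*}(\bar y)\big].\tag{14}
$$

To see this, note that the Casimir equations give (9) in $y$, and the same equation with $\tilde h$ in $\bar y$. Single-valuedness at $y=1$ allows only the two products shown. Single-valuedness at $y=0$ makes their coefficients opposite. As $y\to0$, the region $1\ll|\xi|\ll1/|y|$ gives $\Omega\simeq-\pi L$, which fixes the normalization. Up to logarithms, $\Omega$ is bounded and vanishes like $|1-y|$ at $y=1$. Hence (13) converges absolutely for $m\ge2$.

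Second, we factorize the $y$ integral by the method of [16]. Suppose that $W=\sum_iu_i(y)v_i(\bar y)$ is single-valued and singular only at $0$, $1$ and $\infty$. Write $W=\partial_{\bar y}U$ with $U=\sum_iu_i(y)\int_0^{\bar y}v_i$, and apply Stokes' theorem in each half-plane. Single-valuedness makes $U$ continuous across $y<1$. Across $y>1$ it also removes the jump of the part integrated from $1$ to $\bar y$. Therefore

$$
\int d^2y\,W=\sum_i\int_1^\infty dy\,\frac{u_i(y+i0)-u_i(y-i0)}{2i}\int_0^1dw\,v_i(w).\tag{15}
$$

We take $W=|y|^{2a}|1-y|^{2\lambda-4}\Omega$ with $|a|<\frac14$ and $\frac12<\lambda<\frac34$. The circles around $0$ and $\infty$ then contribute nothing. At $y=1$ the one-dimensional integrals are finite parts, defined by continuation in the exponent. The remaining contribution of a circle of radius $\epsilon$ is $O(\epsilon^{2\lambda-1})$.

With $I_h(a)=\int_0^1dy\,y^a(1-y)^{\lambda-2}\kappa_h$, equations (10), (14) and (15) give

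$$
\int d^2y\,W=-\tfrac12\tan\pi h\,\big[\sin\pi(h+\lambda)\,I_h(-a-\lambda)\,I_{\tilde h}(a)-\sin\pi(1-h+\lambda)\,I_{1-h}(-a-\lambda)\,I_{h^*}(a)\big].
$$

For $m\ge2$ the coefficient of $a^m$ on the left is holomorphic down to ${\rm Re}\,\lambda>-\frac12$, so we can set $\lambda=0$. Apart from possible terms of order $a^0$ and $a^1$,

$$
\sum_{m\ge2}(-a)^m{\cal E}_m=-\frac{\sin^2\pi h}{4\pi^2\cos\pi h}\,\big[G(-a,h)G(a,\tilde h)-G(-a,1-h)G(a,h^*)\big].\tag{16}
$$

Third, we relate $h$ to $1-h$. The integrals of $y^a(1-y)^{-2}(\kappa_h-\kappa_{1-h})$ along lines just above and just below the real axis both vanish. By (10), the negative axis contributes $e^{\pm i\pi a}$ times a common number. Eliminating that number gives

$$
\sin\pi a\,[G(a,h)-G(a,1-h)]+\sin\pi(a+h)\,G(-a,h)+\sin\pi(a-h)\,G(-a,1-h)=0 .
$$

Solving this equation together with its image under $a\to-a$, we find

$$
G(a,1-h)=A(a,h)\,G(a,h)+B(a,h)\,G(-a,h),\tag{17}
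$$

$$
A=\frac{\sin^2\pi a+\sin^2\pi(h-a)}{\sin^2\pi h},\qquad B=\frac{2\sin^2\pi a\,\cos\pi h}{\sin^2\pi h}.\tag{18}
$$

We apply (17) to $G(a,\tilde h)=G(a,1-h^*)$ and to $G(-a,1-h)$. Since $A(a,h^*)=A(-a,h)$ and $B(a,h^*)=-(-1)^nB(a,h)$, the bracket in (16) becomes

$$
-B(a,h)\,\big[G(a,h)G(a,h^*)+(-1)^nG(-a,h)G(-a,h^*)\big].
$$

This starts at order $a^2$, and (12) is proved.

The product form of $T$ means that *the spectrum exponentiates, with a separable exponent at every order*:

$$
T(a)=\exp\Big(2\sum_{k\ge1}a^k\Lambda_k\Big),\qquad \Lambda_k=f_k(h)+f_k(h^*),\qquad 2\sum_ka^kf_k=\ln\Big[\frac{\sin\pi a}{\pi a}\,G\Big].\tag{19}
$$

The $f_k$ can be generated recursively. The Legendre relation $\kappa_{h+1}-\kappa_{h-1}=\frac{2(2h-1)}{h(h-1)}\,y\partial_y\kappa_h$ gives

$$
G(a,h+1)-G(a,h-1)=-2a\Big(\frac1h+\frac1{h-1}\Big)G(a,h).\tag{20}
$$

This determines $f_k(h+1)-f_k(h-1)$ from the lower orders. The periodic ambiguity is fixed by the limit $h\to+\infty$, in which $\kappa_h\to2K_0(2h\sqrt y)$ and hence $h^{2a}G\to\Gamma(1+a)^2$.

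From (10), $f_1=\psi(1)-\psi(h)$. With $w(h)=2\beta'(h)/h+h^{-3}$, the next two orders of (20) are

$$
\begin{aligned}
f_2(h+1)-f_2(h-1)&=(h-1)^{-2}-h^{-2},\\
f_3(h+1)-f_3(h-1)&=-2[w(h)-w(h-1)]+\tfrac23[h^{-3}+(h-1)^{-3}],
\end{aligned}
$$

with $f_2(\infty)=0$ and $f_3(\infty)=-\zeta_3/3$. Their solutions are

$$
f_2=\beta'(h),\qquad f_3=\sigma(h)+\tfrac13[\psi''(h)-\zeta_3],\qquad \sigma(h)=-2\sum_{j\ge0}(-1)^jw(h+j).\tag{21}
$$

In particular $\Lambda_1=\chi$, and for $m+n$ even

$$
{\cal E}_2=1,\qquad {\cal E}_3=-2\chi,\qquad {\cal E}_4=2\chi^2+2\Lambda_2,\qquad {\cal E}_5=-\tfrac43\chi^3-4\chi\Lambda_2-2\Lambda_3 .\tag{22}
$$

The first three reproduce two-gluon exchange, the odd part of the BFKL kernel and the $O(g^4)$ spectrum of [3,5].

The behavior at large order also follows. The two forms in (11) imply the Baxter equation

$$
a^2[G(a+1,h)-2G(a,h)+G(a-1,h)]=h(h-1)\,G(a,h).
$$

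Hence the only singularities of $a^2T$ are poles of order at most two at the negative integers. At $a=-1$ the principal part is $|h(h-1)|^2[(1+a)^{-2}+2\chi(1+a)^{-1}]$. For $m+n$ even we obtain

$$
{\cal E}_m=|h(h-1)|^2\,(m+1+2\chi)+O(m\,2^{-m}).\tag{23}
$$

Holomorphic factorization in the sense of [3] requires more than (19). Each term must depend on only one of the Casimirs $h(1-h)$ and $\tilde h(1-\tilde h)$. *This property also holds to all orders and for every $n$. For $\nu\ne0$, equation (12) is unchanged, as a power series in $a$, if $G(a,h)G(a,h^*)$ is replaced by $\widehat G(a,h)\widehat G(a,\tilde h)$, where*

$$
\widehat G(a,h)=\widehat G(a,1-h)=\frac{G(a,h)+G(a,1-h)}{2\sqrt{1+\sin^2\pi a\,\cot^2\pi h}} .\tag{24}
$$

For the proof, let ${\bf G}(h)$ be the column with entries $G(\pm a,h)$. Then (17) reads ${\bf G}(1-h)=M(h){\bf G}(h)$, with $M$ symmetric. From (18),

$$
\det M=1,\qquad \tau\equiv2+{\rm tr}\,M=4(1+\sin^2\pi a\,\cot^2\pi h),
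$$

so that $(1+M)^2=\tau M$. With $Z={\rm diag}(1,(-1)^n)$ we also have $ZM(\tilde h)=M(h)Z$. Consequently

$$
{\bf G}(h)^TZ\,{\bf G}(h^*)={\bf G}(h)^TZM(\tilde h)\,{\bf G}(\tilde h)=\tau^{-1}\big[(1+M(h)){\bf G}(h)\big]^TZ\,(1+M(\tilde h)){\bf G}(\tilde h),
$$

which is the assertion. For $k=1,2$ the replacement (24) turns $f_k(h)$ into $\frac12[f_k(h)+f_k(1-h)]$. The known factorizations of $\chi$ and of (3) are therefore the first two orders of (24).

We can now make the comparison with the exact $O(g^4)$ kernel that was called for in [3]. We use the harmonic sums $S_{a,\dots}(j)=\sum_{r=1}^j({\rm sgn}\,a)^rr^{-|a|}S_{\dots}(r)$. In dimensional reduction, Eqs. (21) and (22) of [7] give

$$
\begin{aligned}
\chi_1&=\partial_\nu^2\chi+6\zeta_3-2\zeta_2\chi-2\Phi(h)-2\Phi(h^*),\\
\Phi(h)&=\sum_{k\ge0}\Big\{\frac{b_k+(-1)^k[S_2(k+n)-S_2(k)]}{h+k}+\frac{(-1)^k[S_1(k+n)-S_1(k)]}{(h+k)^2}\Big\},
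\end{aligned}\tag{25}
$$

where $b_k=\beta'(k+1)+\beta'(k+n+1)$. *For every $n$ this equals*

$$
\chi_1=-\tfrac12T_3+\tfrac23\chi^3+\tfrac43\partial_\nu^2\chi-2\zeta_2\chi+\tfrac{16}3\zeta_3 .\tag{26}
$$

By (19) and (21), equation (26) is equivalent to

$$
2\Phi(h)+2\Phi(h^*)=\sigma(h)+\sigma(h^*)+2\chi\Lambda_2 ,\tag{27}
$$

which is a version of the hermitian separability found in [7]. To verify it, fix $n$ and put $h=-k+\epsilon$. The recurrences for $\psi$, $\beta'$ and $\sigma$ give

$$
\begin{aligned}
\chi&=\epsilon^{-1}-S_1(k)-S_1(k+n)-\epsilon\,[S_2(k)+S_2(k+n)]+O(\epsilon^2),\\
\Lambda_2&=(-1)^k(\zeta_2-\epsilon^{-2})+b_k+O(\epsilon),\\
\sigma(h)&=2(-1)^k\big[\epsilon^{-3}-2S_1(k)\,\epsilon^{-2}-(2S_2(k)+\zeta_2)\,\epsilon^{-1}\big]+O(1).
\end{aligned}
$$

The two sides of (27) thus have the same principal parts at $h=-k$, and by symmetry at $h^*=-k$. Their difference is entire, grows at most logarithmically, and tends to zero as $\nu\to\infty$. It therefore vanishes.

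Equation (26) shows that ${\cal K}_2$ is present in the exact result, multiplied by the leading-order kernel, as part of the *five*-particle kernel. For odd $n$ we have $-T_3={\cal E}_5$. For even $n$ the eigenvalue contains the analytic continuation of ${\cal E}_5$ from odd $n$. We now carry out the corresponding continuation at three loops.

Our input is Eqs. (2.3)–(2.8) of [11]. For odd $n$ they state that $\chi_2=8({\cal B}+{\cal R}+{\cal L})$. The first two terms are

$$
\begin{aligned}
{\cal B}&=-\zeta_2\zeta_3-5\zeta_5+\tfrac{11}{10}\zeta_2^2\,\chi+\zeta(5,h)+\zeta(5,h^*),\\
{\cal R}&=\sum_{s=h,h^*}\sum_{b=0}^3(-1)^bb!\sum_{j\ge0}(-1)^j\,\frac{\eta_b(j)-\eta_b(j+n)}{(s+j)^{b+1}},
\end{aligned}\tag{28}
$$

where $\zeta(5,h)$ is the Hurwitz function and

$$
\begin{aligned}
\eta_3&=\tfrac14S_1,\qquad \eta_2=\tfrac14(S_1^2-3S_2-2S_{-2}),\\
\eta_1&=\tfrac23S_1^3-S_1S_2+\tfrac{17}6S_3+S_{1,-2}+\tfrac32S_{-3}+\zeta_2S_1,\\
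\eta_0&=-2S_1^2S_2+S_1S_3+\tfrac12(S_2^2-11S_4)-2S_{-3,1}-3S_{-4}-2S_{1,1,-2}\\
&\quad+4S_{1,-2,1}-3S_{1,-3}-\zeta_2(S_{-2}+S_2)-\zeta_3S_1 .
\end{aligned}\tag{29}
$$

The third term is a sum over $k=1,\dots,n$. Set $p=n-k$, $q=k-1$ and $d=S_1(p)-S_1(q)$, and define

$$
X(s)=2\psi(1)-\psi(s)-\psi(n+1-s),\qquad V(s)=\beta'(n+1-s)-\beta'(s),
$$

$$
D_jf=\frac1{(h-k)^j}\Big[f(h)-\sum_{r<j}\frac{f^{(r)}(k)}{r!}(h-k)^r\Big].
$$

Then

$$
{\cal L}=\sum_{k=1}^n\Big[(-1)^{\min(p,q)}g_-(k)+g_+(k)-S_1(\max(p,q))\,\chi\,D_1V\Big],\tag{30}
$$

$$
\begin{aligned}
g_-&=\big\{[3S_1(q)-2S_1(p)]S_2(p)-[3S_1(p)-2S_1(q)]S_2(q)+2S_3(p)-2S_3(q)-\zeta_2d\big\}D_1X\\
&\quad+\big\{S_1(p)S_1(q)+2S_2(p)+2S_2(q)-d^2\big\}D_2X+2d\,D_3X,\\
g_+&=\tfrac12[\sigma(q+1)-\sigma(p+1)]\,D_1X+[S_2(p)+S_2(q)-d^2]\,D_1V+d\,D_2V .
\end{aligned}\tag{31}
$$

We have made two changes to the form given in [11]. We used $(-1)^p=(-1)^q$, which holds for odd $n$. We also substituted

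$$
2S_{1,-2}(q)-S_{-3}(q)=\tfrac12\sigma(1)-\zeta_2S_1(q)-\tfrac12(-1)^q\sigma(q+1),\tag{32}
$$

which follows by taking first differences and using $S_{-2}(q)=-\frac12\zeta_2-(-1)^q\beta'(q+1)$. The alternating sums in ${\cal L}$ thus combine into the five-particle function $\sigma$. With $S_1$, $S_2$ and $S_3$ written as polygamma functions, $g_\pm$ are holomorphic in $k$ and $n$ for $0<{\rm Re}\,k<{\rm Re}\,n+1$.

In ${\cal R}$ we separate the alternating part in the standard way [17], writing $\eta_b(j)=\eta_b^+(j)+(-1)^j\eta_b^-(j)$. Here $\eta_b^+$ is a polynomial in $S_1,\dots,S_4$. To obtain $\eta_b^-$, keep only the terms of (29) that have a negative index and replace $S$ by $S^-$, where for $a>0$

$$
S^-_{-a,\dots}(z)=\sum_{r\ge1}\frac{(-1)^{r-1}S_{\dots}(z+r)}{(z+r)^a},\qquad S^-_{a,\dots}(z)=\sum_{r\ge1}\frac{(-1)^{r-1}S^-_{\dots}(z+r)}{(z+r)^a}.\tag{33}
$$

We now make one assumption.

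- For real $\nu$, the numbers $\chi_2(\nu,n)$, $n=0,1,2,\dots$, are values of a single function that is holomorphic and polynomially bounded for ${\rm Re}\,n\ge0$.

Equations (2) and (26) display this property at one and two loops, where it was observed in [7]. Analyticity in $n$ is also used in the Quantum Spectral Curve analysis of [10]. We have not derived it from the three-loop kernel.

*Under this assumption, the three-loop eigenvalue at every even $n$ is*

$$
\chi_2=8\,({\cal B}+{\cal R}+{\cal L}+{\cal R}^-+{\cal J}),\tag{34}
$$

*with ${\cal B}$, ${\cal R}$ and ${\cal L}$ given by (28)–(31), and with the two new terms*

$$
\begin{aligned}
{\cal R}^-&=2\sum_{s=h,h^*}\sum_{b=0}^2(-1)^bb!\sum_{j\ge0}\frac{\eta_b^-(j+n)}{(s+j)^{b+1}},\\
{\cal J}&=\int_{-\infty}^\infty dt\,\Big[\frac{(-1)^{n/2}g_-}{\cosh\pi t}+\frac{i\,\chi\,d\,D_1V}{\sinh2\pi t}\Big]_{k=k_0+it},\qquad k_0=\frac{n+1}2 .
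\end{aligned}\tag{35}
$$

Without the assumption, (34) is still the value at even $n$ of the unique polynomially bounded continuation of the odd-spin eigenvalues. To show this we construct the continuation. Uniqueness then follows from Carlson's theorem.

The term ${\cal B}$ is already holomorphic in $n$. In ${\cal R}$, for odd $n$,

$$
(-1)^j\eta_b(j+n)=(-1)^j\eta_b^+(j+n)-\eta_b^-(j+n).
$$

We use the right side for complex $n$. The series containing $\eta^-$ converges absolutely, and so does the series containing $\eta^+$ once neighboring terms are paired. Both are polynomially bounded. At even $n$ the right side equals $(-1)^j\eta_b(j+n)-2\eta_b^-(j+n)$, which produces ${\cal R}+{\cal R}^-$.

For ${\cal L}$ we use two consequences of the residue theorem. If $g$ is holomorphic and of polynomial growth in the strip $|{\rm Re}(s-k)|\le\frac12$, then

$$
g(k)=\int dt\,\frac{g(k-\frac12+it)+g(k+\frac12+it)}{2\cosh\pi t}=\int\frac{\pi\,dt}{2\cosh^2\pi t}\int_{k-\frac12+it}^{k+\frac12+it}g(s)\,ds .\tag{36}
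$$

The first form makes alternating sums telescope, and the second does the same for ordinary sums.

Write $S_1(\max(p,q))=S_1(p)-d\,\theta(k-k_0)$. Let $P(k)$ be the primitive of $\chi\,d\,D_1V$ that vanishes at $k_0$. Since $d$ also vanishes there, $P$ has a double zero. For odd $n$, (36) gives

$$
\begin{aligned}
{\cal L}=\int dt\,\Big\{&\frac{g_-(\frac12+it)+g_-(n+\frac12+it)}{2\cosh\pi t}+\frac{\pi}{2\cosh^2\pi t}\int_{\frac12+it}^{n+\frac12+it}\!\big[g_+-\chi S_1(p)D_1V\big]\,dk\\
&+\frac{\pi P(n+\frac12+it)}{2\cosh^2\pi t}+\frac{\pi P(k_0+it)}{2\sinh^2\pi t}\Big\}.
\end{aligned}\tag{37}
$$

In the last term the double zero has allowed us to move the contour from ${\rm Re}\,k=k_0+\frac12$ to ${\rm Re}\,k=k_0$.

For complex $n$ with ${\rm Re}\,n\ge0$, the contours in (37) and the point $h$ all lie in the strip $\frac12\le{\rm Re}\,k\le{\rm Re}\,n+\frac12$. There the harmonic sums grow at most logarithmically. The remainders $D_j$ are bounded, because they are weighted averages of derivatives of $X$ and $V$ between $k$ and $h$. Hence (37) is the required continuation.

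Now let $n$ be even, so that $k_0$ is a half-integer. We use (36) to move both $g_-$ contours to ${\rm Re}\,k=k_0$. This gives $\sum_k(-1)^{\min(p,q)}g_-(k)$ together with the first term of ${\cal J}$. The integral over $k$ turns back into an ordinary sum. The last line of (37) becomes

$$
\sum_{k_0<k\le n}P'(k)+\frac\pi2\int dt\,\Big(\frac1{\cosh^2\pi t}+\frac1{\sinh^2\pi t}\Big)P(k_0+it)=\sum_{k_0<k\le n}P'(k)+\int dt\,\frac{iP'(k_0+it)}{\sinh2\pi t},
$$

after an integration by parts. The finite sums combine into (30) and the integrals into ${\cal J}$. This establishes (34).

The spin-zero eigenvalue [8] was not used in this derivation, so it provides a test of the assumption. At $n=0$ we have ${\cal R}={\cal L}=0$, and we can extract the collinear poles at $h=0$ exactly. Standard alternating Euler sums give

$$
\eta_2^-(0)=-\tfrac14\zeta_2,\qquad \eta_1^-(0)=\tfrac54\zeta_3,\qquad \eta_0^-(0)=-5\zeta_4 .
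$$

In ${\cal J}$ we now have $d=\pi\cot\pi k$ and $V(s)=\pi^2\cos\pi s/\sin^2\pi s$. Its second term is

$$
\chi\int\frac{\pi\,dt}{2\cosh^2\pi t}\,D_1V=-\chi\,V(h)\,\psi'(1-h)-\frac{17\zeta_4}{8h}+O(1).
$$

Its first term has a simple pole. Closing the contour to the right gives the residue

$$
2\sum_{k\ge1}(-1)^{k-1}\Big[\frac{\zeta_2S_1+2S_1S_2+\zeta_3-S_3}{k}+\frac{S_1^2-S_2}{k^2}-\frac{S_1}{k^3}+\frac1{k^4}\Big]=\frac{21}8\zeta_4 ,
$$

where the harmonic sums are evaluated at $k-1$. The three principal parts are therefore

$$
{\cal B}\simeq\frac1{h^5}+\frac{11\zeta_4}{4h},\qquad {\cal R}^-\simeq-\frac{\zeta_2}{h^3}-\frac{5\zeta_3}{2h^2}-\frac{10\zeta_4}{h},\qquad {\cal J}\simeq-\frac{\zeta_2}{h^3}-\frac{2\zeta_3}{h^2},
$$

and their sum gives

$$
\frac{\chi_2}{16}=\frac1{2h^5}-\frac{\zeta_2}{h^3}-\frac{9\zeta_3}{4h^2}-\frac{29\zeta_4}{8h}+O(1).\tag{38}
$$

This is the expansion [18] of the known three-loop Pomeron eigenvalue. All three subleading coefficients depend on the new terms (35).

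Two questions remain open. The first is to verify analyticity in $n$ directly from the kernel of [9], which would make (34) unconditional. The second concerns normalization. The Ward identities fix each $K_m$ only up to a constant, and the coefficient of $T_3$ in (26) came from comparison with the exact result. A rule for these coefficients is needed before the all-order spectrum (12) can be used to predict higher-loop terms in QCD.
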